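\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PY}{\mathrm{PYTab}}
\newcommand{\EY}{\mathrm{EYTab}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mob}{Mob}

\title{Cyclic Sieving and Plethysm Coefficients for Arbitrary Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rush proved that, if $n=2$ or $\lambda$ is rectangular, the coefficients $\langle p_{n/d}^d\circ s_\mu,s_\lambda\rangle$ are, up to sign, the fixed-point counts of a cyclic action on $\langle s_\mu^n,s_\lambda\rangle$ tableaux. We remove the hypothesis. For all $\lambda$, $\mu$, and $n$, the same formula holds for a rotation of a finite intersection of Schubert varieties, with points counted by multiplicity. In Rush's two cases every multiplicity is one. The proof also solves a counting problem posed by Purbhoo.

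We then determine exactly when multiplicities can be avoided, in every Lie type. We show that for each $n\geq 3$ there are shapes for which an action on tableaux exists but no piecewise-linear action does, and that signed actions exist for all shapes if and only if $n$ is a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_\mu$ be the irreducible polynomial representation of a general linear group of large rank with character $s_\mu$. The long cycle $c\in\mathfrak S_n$ rotates the factors of $V_\mu^{\otimes n}$, so it acts on $\Hom(V_\lambda,V_\mu^{\otimes n})$, the space of equivariant maps, for each partition $\lambda$ of $n|\mu|$. For $d$ dividing $n$, the trace of $c^d$ on this space is the plethysm coefficient
\[
\chi(d):=\langle p_{n/d}^d\circ s_\mu,\,s_\lambda\rangle .
\]
In particular, $\chi(n)=\langle s_\mu^n,s_\lambda\rangle$ is the cardinality of a set $\PY(\lambda,\mu^n)$ of Littlewood--Richardson tableaux.

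In the spirit of the cyclic sieving phenomenon \cite{RSW}, one would like a permutation $j$ of a $\chi(n)$-element set such that
\begin{equation}\label{star}
j^d \text{ has exactly } |\chi(d)| \text{ fixed points for every } d \text{ dividing } n.
\end{equation}
(The case $d=n$ says that $j^n$ is the identity.) Rush \cite{Rush} showed that evacuation is such a permutation if $n=2$, and that a power of promotion is one if $\lambda$ is rectangular.

The statement is false in general. For $\mu=(1)$ and $\lambda=(2,1)$ we have $\chi(3)=2$ and $\chi(1)=-1$, and no permutation of two points fixes exactly one. Our first objective is to show that \eqref{star} becomes true for all shapes when points are allowed to collide: in this example, the two points form a double point. Our second objective is to decide when \eqref{star} holds for an ordinary set, and whether $j$ can then be built from \textit{jeu de taquin}.

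\subsection{Plethysms}
We may assume $\varnothing\neq\mu\subseteq\lambda$, since every $\chi(d)$ vanishes if $\mu\not\subseteq\lambda$. Let $k$ be the number of rows of $\lambda$, and consider the Grassmannian of $k$-dimensional spaces of polynomials in $u$ of degree less than $k+\lambda_1$. Prescribing degrees defines a Schubert variety $X_\lambda$ of dimension $|\lambda|$. Prescribing orders of vanishing at $z\in\mathbb C$ defines a Schubert variety $Y_\mu(z)$ of codimension $|\mu|$ (see section 3). Let $\zeta=e^{2\pi i/n}$, and form the scheme-theoretic intersection
\[
Z(\lambda,\mu):=X_\lambda\cap Y_\mu(1)\cap Y_\mu(\zeta)\cap\cdots\cap Y_\mu(\zeta^{n-1}).
\]
The substitution $f(u)\mapsto f(\zeta^{-1}u)$ induces an automorphism $j$ of $Z(\lambda,\mu)$. The \textit{length} of a finite scheme is its number of points counted with multiplicity.

\begin{thm}\label{mainscheme}
For all $\lambda$, $\mu$, and $n$, the scheme $Z(\lambda,\mu)$ is finite of length $\langle s_\mu^n,s_\lambda\rangle$. For all $d$ dividing $n$, the subscheme fixed by $j^d$ satisfies
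\[
\len Z(\lambda,\mu)^{j^d}=\left|\langle p_{n/d}^d\circ s_\mu,\,s_\lambda\rangle\right|.
\]
If $n=2$ or $\lambda$ is rectangular, then $Z(\lambda,\mu)$ is reduced, and it is isomorphic, as a set with cyclic action, to Rush's set of tableaux.
\end{thm}

For actions on ordinary sets, the only obstruction is a congruence.

\begin{thm}\label{mainset}
There is a permutation $j$ of $\PY(\lambda,\mu^n)$ satisfying \eqref{star} if and only if, for every $d$ dividing $n$ and every prime $p$ dividing $d$,
\begin{equation}\label{cong}
\chi(d)\chi(d/p)<0\quad\Longrightarrow\quad p^e\text{ divides }2\chi(d),
\end{equation}
where $p^e$ is the largest power of $p$ dividing $d$.
\end{thm}

When $\chi(d)$ is nonzero, its sign is the $(n/d)$-sign $\epsilon_{n/d}(\lambda)$, recalled in section 2. This yields criteria that involve $\lambda$ alone. Write $\mob$ for the M\"obius function, and set $\mathrm{Lie}_d:=\frac1d\sum_{t\mid d}\mob(t)p_t^{d/t}$.

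\begin{cor}\label{corshapes}
Let $\mu$ range over the partitions of $|\lambda|/n$.
\begin{enumerate}
\item[(i)] If $n$ divides every row length of $\lambda$, or every column length of $\lambda$, then \eqref{star} can be satisfied for every $\mu$. In the first case, $j$ has $\langle \mathrm{Lie}_d\circ p_{n/d}\circ s_\mu,s_\lambda\rangle$ orbits of size $d$.
\item[(ii)] If $n$ is an odd prime, then \eqref{star} can be satisfied for every $\mu$ if and only if $\epsilon_n(\lambda)\neq-1$.
\end{enumerate}
\end{cor}

Theorem~\ref{mainset} gives no tableau algorithm for $j$. We show next that an algorithm like Rush's cannot exist in general.

\begin{df}
A \textit{polytopal model} for $(\lambda,\mu)$ is a rational convex polytope $P\subset\mathbb R^E$ with a rational piecewise-linear homeomorphism $j$ such that $j^n$ is the identity and, for all $q\geq1$ and $d\mid n$, the map $j^d$ fixes exactly $|\langle p_{n/d}^d\circ s_{q\mu},s_{q\lambda}\rangle|$ points of $P\cap\frac1q\mathbb Z^E$.
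\end{df}

Evacuation and promotion are products of Bender--Knuth involutions, which are piecewise-linear on Gelfand--Tsetlin patterns \cite{BK}. Both of Rush's theorems therefore provide polytopal models.

\begin{thm}\label{mainpl}
Let $n\geq3$. Suppose that $\lambda$ is obtained from $n\mu$ by moving $t\geq1$ boxes from row $i$ to row $i+1$, and that $\lambda_i>\lambda_{i+1}$. Then $(\lambda,\mu)$ has no polytopal model.
\end{thm}

Thus, if $\mu$ has one row and $\lambda$ has two, a polytopal model exists only under Rush's hypotheses. For $\lambda=(2n,n)$ and $\mu=(3)$, every dilate $(q\lambda,q\mu)$ admits an action satisfying \eqref{star}, by Corollary~\ref{corshapes}. For $n\geq3$, however, no word in the Bender--Knuth involutions gives such an action for all $q$.

A last way to repair \eqref{star} is to count fixed points with signs. A \textit{signed model} for $(\lambda,\mu)$ is a signed permutation matrix $J$ such that $J^n=1$ and $J^d$ has trace $\chi(d)$ for all $d\mid n$.

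\begin{thm}\label{mainsigned}
Signed models exist for all $\lambda$ and $\mu$ if and only if $n$ is a power of $2$. In that case, one is given explicitly in terms of evacuation by \eqref{tree} below.
\end{thm}

\subsection{Wronskians}
The geometric setting comes from Purbhoo \cite{Purbhoo}. He proved that the points of a generic symmetric fiber of the Wronski map fixed by a rotation of order $r$ are counted by standard $r$-ribbon tableaux, and he deduced Rhoades's theorem \cite{Rhoades} on promotion of standard tableaux. The case $\mu=(1)$ of Theorem~\ref{mainscheme} is essentially his, as is the idea of working on the fixed locus of the Grassmannian.

Purbhoo also treated certain Schubert intersections for $r=2$, and he posed the problem of counting the fixed points of Schubert intersections for general $r$ \cite[Section 1.4]{Purbhoo}. Theorem~\ref{general} gives this count, with multiplicity, and Remark~\ref{nonreduced} shows that multiplicities cannot be omitted.

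The reducedness in Theorem~\ref{mainscheme} is an application of a theorem of Mukhin, Tarasov, and Varchenko \cite{MTV}. It explains what Rush's two cases have in common: in each, all the nontrivial Schubert conditions are imposed at points of one circle in the Riemann sphere.

\subsection{Characters}
Westbury \cite{Westbury} and Fontaine and Kamnitzer \cite{FK} established cyclic sieving, with explicit actions, for invariant tensors of semisimple Lie algebras. This is the analogue of the rectangular case. The closest predecessor of Theorem~\ref{mainset} is due to Alexandersson, Pfannerer, Rubey, and Uhlin \cite{APRU}. For $\mu=(1)$ and any skew shape, they proved that an action with fixed-point counts $\chi(d)$ exists if and only if these numbers are nonnegative.

Our Theorem~\ref{lie} covers all $\mu$, all sign patterns, and all semisimple Lie algebras. As in \cite{APRU}, we follow Alexandersson and Amini \cite{AA} in reducing existence to M\"obius inversion, and we use a character bound from \cite{APRU}. The step that handles general $\mu$ is Proposition~\ref{descent}: on the divisors of any $d\mid n$, the function $\chi$ is given, up to a single sign, by a character of $\mathfrak S_d$. It rests on a sign property of Adams operations that goes back to Littlewood \cite{Littlewood} in type $A$. Lecouvey \cite{Lecouvey} treats the classical types using Kazhdan--Lusztig polynomials.

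We do not obtain a manifestly positive tableau rule for the numbers of orbits for general $n$.

Section 2 collects the facts we need about tableaux and characters, and section 3 those about Schubert varieties. The proofs of the four theorems are in section 4.

\section{Tableaux and Character Background}

We use the notation of Macdonald \cite{Macdonald} for symmetric functions. If $\mu$ has at most $m$ parts, then $\PY(\lambda,\mu^n)$ consists of the semistandard tableaux of shape $\lambda$ whose content is the concatenation of $n$ copies of $(\mu_1,\ldots,\mu_m)$ and whose reading word is Yamanouchi on each of the $n$ blocks of $m$ letters.

Similarly, $\EY(\kappa,\overline\alpha\beta)$ consists of the tableaux of shape $\kappa$ and content $(\alpha_m,\ldots,\alpha_1,\beta_1,\ldots,\beta_m)$ that are anti-Yamanouchi on the first $m$ letters and Yamanouchi on the last $m$. It has $\langle s_\alpha s_\beta,s_\kappa\rangle$ elements. Put $v(\kappa):=\sum_i(i-1)\kappa_i$.

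\begin{thm}[Rush \cite{Rush}, Section 4.1]\label{evac}
Evacuation $\xi$ is a bijection from $\EY(\kappa,\overline\alpha\beta)$ to $\EY(\kappa,\overline\beta\alpha)$. If $\alpha=\beta$, it has $(-1)^{v(\kappa)}\langle p_2\circ s_\alpha,s_\kappa\rangle$ fixed points.
\end{thm}

A partition $\kappa$ with at most $k$ parts is encoded by the $k$-element set $B(\kappa):=\{\kappa_i+k-i: 1\leq i\leq k\}$.

\begin{df}
Fix $r\geq1$. For $0\leq a<r$, let $k_a(\kappa)$ be the size of the set $\{t: a+rt\in B(\kappa)\}$, and let $\kappa^{(a)}$ be the partition that this set encodes. We call $\lambda/\iota$ \textit{$r$-tileable} if $k_a(\lambda)=k_a(\iota)$ and $\iota^{(a)}\subseteq\lambda^{(a)}$ for all $a$.
\end{df}

Equivalently, $\iota$ can be reached from $\lambda$ by removing $r$-ribbons one at a time. In that case $|\lambda/\iota|=r\sum_a|\lambda^{(a)}/\iota^{(a)}|$. The \textit{$r$-sign} $\epsilon_r(\lambda/\iota)$ is $-1$ raised to the total height of the removed ribbons, where the height of a ribbon is its number of rows minus one. We put $\epsilon_r(\lambda/\iota):=0$ if $\lambda/\iota$ is not $r$-tileable.

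\begin{thm}[cf. Littlewood \cite{Littlewood}; Macdonald \cite{Macdonald}, I.5, Example 24]\label{sxp}
For every symmetric function $f$,
\[
\langle s_\iota\cdot(p_r\circ f),s_\lambda\rangle=\epsilon_r(\lambda/\iota)\Big\langle f,\prod_{a=0}^{r-1}s_{\lambda^{(a)}/\iota^{(a)}}\Big\rangle .
\]
\end{thm}

Next we record the classical conditions for a function to count fixed points.

\begin{lem}\label{gauss}
Let $A$ be an integer-valued function on the divisors of $n$, and set $\widehat A(d):=\sum_{t\mid d}\mob(t)A(d/t)$.
\begin{enumerate}
\item[(i)] There is a permutation $j$ of a finite set, with $j^n$ the identity, such that $j^d$ has $A(d)$ fixed points for all $d\mid n$ if and only if each $\widehat A(d)$ is a nonnegative multiple of $d$.
\item[(ii)] Each $\widehat A(d)$ is a multiple of $d$ if and only if $A(d)\equiv A(d/p)\pmod{p^e}$ whenever $d\mid n$ and $p^e>1$ is the exact power of a prime $p$ dividing $d$.
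\end{enumerate}
\end{lem}

\begin{proof}
By M\"obius inversion, the condition on $j$ in (i) says that exactly $\widehat A(d)$ points lie in orbits of size $d$. Part (ii) follows from the identities
\[
A(d)-A(d/p)=\sum_{p^e\mid d'\mid d}\widehat A(d'),\qquad
\widehat A(d)=\sum_{t\mid d,\ p\nmid t}\mob(t)\Big(A\big(\tfrac dt\big)-A\big(\tfrac d{tp}\big)\Big).\qedhere
\]
\end{proof}

For a character $\theta$ of $\mathfrak S_d$ and $t\mid d$, let $\theta_t$ denote its value on the class with $d/t$ cycles of length $t$.

\begin{thm}[Alexandersson--Pfannerer--Rubey--Uhlin \cite{APRU}]\label{bound}
If $\theta$ is an irreducible character of $\mathfrak S_d$ of degree at least $2$, then $\theta_1\geq\sum_{t\mid d,\,t>1}|\theta_t|$.
\end{thm}

\begin{cor}\label{absolute}
Every character $\theta$ of $\mathfrak S_d$ satisfies $\sum_{t\mid d}\mob(t)|\theta_t|\geq0$.
\end{cor}

\begin{proof}
Write $\theta=\theta'+\theta''$, where $\theta'$ collects the trivial and sign constituents. By the triangle inequality and Theorem~\ref{bound},
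\[
\sum_{t\mid d}\mob(t)|\theta_t|\geq\sum_{t\mid d}\mob(t)|\theta'_t|+\theta''_1-\sum_{t\mid d,\,t>1}|\theta''_t|\geq\sum_{t\mid d}\mob(t)|\theta'_t|.
\]
The value $\theta'_t$ depends only on the parity of $d/t$. If an odd prime $p$ divides $d$, the terms $t$ and $pt$ of the last sum cancel for each $t$ prime to $p$, and the sum is zero. Otherwise the sum is $\theta'_1$ or $\theta'_1-|\theta'_2|$, and both are nonnegative.
\end{proof}

Finally, let $\mathfrak g$ be a complex semisimple Lie algebra with Weyl group $W$, weight lattice $\Lambda$, root lattice $Q$, and half-sum of positive roots $\rho$. For $x\in\Lambda\otimes\mathbb Q$, the roots $\alpha$ with $\langle x,\alpha^\vee\rangle\in\mathbb Z$ form a root system $\Phi_x$, which depends only on $x+\Lambda$. Its Weyl group is
\begin{equation}\label{integral}
W_x=\{w\in W: wx-x\in Q\}
\end{equation}
\cite[Theorem 3.4]{Humphreys}. Call $x$ \textit{regular dominant} if $\langle x,\alpha^\vee\rangle>0$ for all positive $\alpha\in\Phi_x$. Let $\Delta(x)$ be the Verma module of highest weight $x-\rho$, and let $L(x)$ be its simple quotient.

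\begin{thm}[Jantzen \cite{Jantzen}; see also Kac--Wakimoto \cite{KW}]\label{jantzen}
If $x$ is regular dominant, then $\ch L(x)=\sum_{w\in W_x}\sgn(w)\ch\Delta(wx)$.
\end{thm}

\section{Schubert Conditions on Spaces of Polynomials}

Let $\Gr$ be the Grassmannian of $k$-dimensional spaces of complex polynomials in $u$ of degree less than $N$, with tautological bundle $S$. All partitions in this section fit in the $k\times(N-k)$ rectangle.

\begin{df}
Let $X^\circ_\kappa$ be the set of $x\in\Gr$ for which the degrees of the nonzero elements of $x$ form the set $B(\kappa)$. For $z\in\mathbb C$, let $Y_\kappa^\circ(z)$ be the set of $x$ for which their orders of vanishing at $z$ form the set $B(\kappa)$. The closures of these cells are the Schubert varieties
\[
X_\lambda=\bigcup_{\kappa\subseteq\lambda}X_\kappa^\circ,\qquad Y_\nu(z)=\bigcup_{\kappa\supseteq\nu}Y^\circ_\kappa(z).
\]
Set $X_{\lambda/\iota}:=X_\lambda\cap Y_\iota(0)$ and $X^\circ_{\lambda/\iota}:=X^\circ_\lambda\cap Y^\circ_\iota(0)$.
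\end{df}

We use the following standard facts \cite{Brion,Fulton}. The cell $X_\lambda^\circ$ is an affine space. The variety $Y_\nu(z)$ is Cohen--Macaulay, and its class is $s_\nu(S^\vee)$, the Schur function in the Chern roots of $S^\vee$. The Richardson variety $X_{\lambda/\iota}$ is empty unless $\iota\subseteq\lambda$. In that case it is reduced, irreducible, and Cohen--Macaulay of dimension $|\lambda/\iota|$, the open subscheme $X^\circ_{\lambda/\iota}$ is smooth and dense, and
\begin{equation}\label{integrate}
\int_{X_{\lambda/\iota}}f(S^\vee)=\langle f,s_{\lambda/\iota}\rangle .
\end{equation}

\begin{prop}[Eisenbud--Harris \cite{EH}]\label{finite}
Let $z_1,\ldots,z_s$ be distinct and nonzero, and suppose $|\lambda|=|\iota|+\sum_i|\nu_i|$. Then $X_{\lambda/\iota}\cap\bigcap_iY_{\nu_i}(z_i)$ is finite and lies in $X_{\lambda/\iota}^\circ$.
\end{prop}

\begin{proof}
The Wronskian of a basis of $x$ has degree $|\kappa|$ if $x\in X_\kappa^\circ$, and it vanishes to order $|\kappa|$ at $z$ if $x\in Y_\kappa^\circ(z)$. At a point of the intersection, it has degree at most $|\lambda|$ and at least $|\iota|+\sum_i|\nu_i|=|\lambda|$ zeros. Hence the point lies in the open cell of each Schubert variety. The intersection is thus projective and contained in the affine space $X_\lambda^\circ$, so it is finite.
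\end{proof}

\begin{prop}\label{length}
Let $X'\subseteq\Gr$ be a closed Cohen--Macaulay subvariety of dimension $\sum_{i=1}^s|\nu_i|$. If $X'\cap\bigcap_iY_{\nu_i}(z_i)$ is finite, then its length is $\int_{X'}\prod_is_{\nu_i}(S^\vee)$.
\end{prop}

\begin{proof}
This scheme is a proper intersection of the Cohen--Macaulay variety $X'\times\prod_iY_{\nu_i}(z_i)$ with the regularly embedded diagonal of $\Gr^{s+1}$. Its intersection multiplicities therefore equal its local lengths \cite[Proposition 7.1]{Fulton}.
\end{proof}

The variety $X_\lambda$ is the Schubert condition at $z=\infty$ indexed by the complement of $\lambda$ in the rectangle. M\"obius transformations act on $\Gr$ and permute the Schubert conditions, so the next theorem, proved for the real line, holds for every circle.

\begin{thm}[Mukhin--Tarasov--Varchenko \cite{MTV}]\label{mtv}
If $z_1,\ldots,z_s$ are distinct points of a circle in $\mathbb C\cup\{\infty\}$ and $\sum_i|\nu_i|=\dim\Gr$, then $\bigcap_iY_{\nu_i}(z_i)$ is reduced.
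\end{thm}

If $g$ is an automorphism of a scheme $Z$, then $Z^g$ denotes the largest closed subscheme on which $g$ is the identity. If $Z$ is a smooth complex variety and $g$ has finite order, then $Z^g$ is smooth.

\section{Proofs of Theorems~\ref{mainscheme}, \ref{mainset}, \ref{mainpl}, and \ref{mainsigned}}

\subsection{Proof of Theorem~\ref{mainscheme}}
We count the fixed points of an arbitrary rotation-invariant Schubert problem. Let $\omega$ be a primitive $r^{\text{th}}$ root of unity, and let $g$ act on $\Gr$ by $f(u)\mapsto f(\omega^{-1}u)$. Then $g$ preserves $X_{\lambda/\iota}$ and $X^\circ_{\lambda/\iota}$, and it carries $Y_\nu(z)$ to $Y_\nu(\omega z)$.

\begin{thm}\label{general}
Let $z_1,\ldots,z_d$ be nonzero complex numbers with distinct $r^{\text{th}}$ powers, and suppose $|\lambda|=|\iota|+r\sum_i|\nu_i|$. Set
\[
Z:=X_{\lambda/\iota}\cap\bigcap_{i=1}^d\bigcap_{a=0}^{r-1}Y_{\nu_i}(\omega^az_i).
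\]
Then
\[
\len Z^g=\left|\langle s_\iota\cdot(p_r\circ s_{\nu_1})\cdots(p_r\circ s_{\nu_d}),\,s_\lambda\rangle\right|.
\]
\end{thm}

\begin{proof}
Since $g$ is the identity on $\Gr^g$, the schemes $\Gr^g\cap Y_\nu(z)$ and $\Gr^g\cap Y_\nu(\omega z)$ coincide. By Proposition~\ref{finite}, $Z$ lies in the open subscheme $X^\circ_{\lambda/\iota}$. Hence, as schemes,
\begin{equation}\label{reduce}
Z^g=(X^\circ_{\lambda/\iota})^g\cap Y_{\nu_1}(z_1)\cap\cdots\cap Y_{\nu_d}(z_d).
\end{equation}

The scheme $(X^\circ_{\lambda/\iota})^g$ is smooth, so it is determined by its points. A space $x$ is fixed by $g$ exactly when $x=x_0\oplus\cdots\oplus x_{r-1}$ with $x_a\subset u^a\mathbb C[u^r]$. The degrees occurring in $x_a$ are the degrees occurring in $x$ that are congruent to $a$ modulo $r$, and likewise for the orders of vanishing at $0$. Regard $u^{-a}x_a$ as a space of polynomials in $u^r$. We find that $(X^\circ_{\lambda/\iota})^g$ is empty unless $\lambda/\iota$ is $r$-tileable, and that in the tileable case
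\[
(X^\circ_{\lambda/\iota})^g=\prod_{a=0}^{r-1}X^\circ_{\lambda^{(a)}/\iota^{(a)}}.
\]
Here the product of the smaller Grassmannians is embedded in $\Gr$ by direct sum.

If $\lambda/\iota$ is not $r$-tileable, both sides of the theorem vanish, by Theorem~\ref{sxp}. Otherwise, let $X':=\prod_aX_{\lambda^{(a)}/\iota^{(a)}}$ be the closure of $(X^\circ_{\lambda/\iota})^g$. It is Cohen--Macaulay of dimension $|\lambda/\iota|/r=\sum_i|\nu_i|$.

Every point of $X'\cap\bigcap_iY_{\nu_i}(z_i)$ is fixed by $g$ and lies in $X_{\lambda/\iota}$. It therefore lies in $Z$, and so in the open subscheme $(X^\circ_{\lambda/\iota})^g$ of $X'$. By \eqref{reduce}, it follows that $X'\cap\bigcap_iY_{\nu_i}(z_i)=Z^g$ as schemes. Setting $f:=s_{\nu_1}\cdots s_{\nu_d}$, we obtain from Proposition~\ref{length} that $\len Z^g=\int_{X'}f(S^\vee)$.

On $X'$, the bundle $S$ is the direct sum of the tautological bundles $S_a$ of the factors, so
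\[
f(S^\vee)=\sum_{\kappa_0,\ldots,\kappa_{r-1}}\langle f,s_{\kappa_0}\cdots s_{\kappa_{r-1}}\rangle\prod_as_{\kappa_a}(S_a^\vee).
\]
Applying \eqref{integrate} to each factor gives $\len Z^g=\langle f,\prod_as_{\lambda^{(a)}/\iota^{(a)}}\rangle$. Since $p_r\circ f=\prod_i(p_r\circ s_{\nu_i})$, Theorem~\ref{sxp} completes the proof.
\end{proof}

To deduce Theorem~\ref{mainscheme}, take $\iota=\varnothing$, $r=n/d$, $\omega=\zeta^d$, $z_i=\zeta^{i-1}$, and $\nu_i=\mu$. Then $Z=Z(\lambda,\mu)$ and $g=j^d$, which gives the fixed-point formula. The case $d=n$ gives the length of $Z(\lambda,\mu)$.

If $\lambda$ is rectangular, then $X_\lambda=\Gr$, and the remaining conditions are imposed on the unit circle. If $n=2$, the conditions are imposed at $1$, $-1$, and $\infty$. In both cases $Z(\lambda,\mu)$ is reduced, by Theorem~\ref{mtv}. It then has the same fixed-point counts as Rush's action \cite[Theorems 1.1 and 1.2]{Rush}, and these counts determine a cyclic action up to isomorphism. \qed

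\begin{rem}
Let $\lambda=(2,1)$ and $\mu=(1)$. A point of $X^\circ_\lambda$ has a basis $u^3+\alpha u^2+\beta$, $u+\gamma$, with Wronskian $2u^3+(\alpha+3\gamma)u^2+2\alpha\gamma u-\beta$. Hence $Z(\lambda,\mu)=\operatorname{Spec}\mathbb C[\gamma]/(\gamma^2)$, and $j$ multiplies $\gamma$ by $\zeta$. The scheme has length $2$ and its fixed subscheme has length $1$, as promised in the introduction.
\end{rem}

\begin{rem}\label{nonreduced}
When every $\nu_i$ is a single box, $Z^g$ is reduced for generic $z_i$ \cite{Purbhoo}. This fails in general. Take $k=3$, $r=14$, $d=1$, $\nu_1=(2,1)$, $B(\iota)=\{0,2,13\}$, and $B(\lambda)=\{14,16,27\}$. By rescaling we may assume $z_1=1$. The length of $Z^g$ is $\langle s_{(2,1)},s_{(1)}^3\rangle=2$, but we claim that it has only one point.

A fixed point is spanned by three binomials $u^a(\alpha_a+\beta_au^{14})$, for $a=0,2,13$, and its orders of vanishing at $u=1$ are $0$, $2$, and $4$. Put $u=e^{\tau/14}$. Since the order $1$ does not occur, the binomials can be normalized to have value $1$ and a common derivative $s$ at $\tau=0$. After multiplication by $e^{-s\tau}$, their derivatives of orders $0$ through $3$ are
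\[
\left(1,\ 0,\ \tfrac14-b_a^2,\ \tfrac12b_a-2b_a^3\right),\qquad b_a:=\tfrac a{14}+\tfrac12-s.
\]
These three vectors are dependent if and only if $b_0b_2+b_0b_{13}+b_2b_{13}+\frac14=0$. This equation reads $3(s-\frac67)^2=0$, and $s$ determines the point.
\end{rem}

\subsection{Proof of Theorem~\ref{mainset}}
We work with any complex semisimple Lie algebra $\mathfrak g$ and dominant integral weights $\lambda$, $\mu$, and $\iota$. In this subsection, $\chi(d)$ denotes the trace of $c^d$ on $\Hom_{\mathfrak g}(V_\lambda,V_\iota\otimes V_\mu^{\otimes n})$. Theorem~\ref{mainset} is the case $\mathfrak g=\mathfrak{sl}_N$, $\iota=0$ of the following statement, for $N$ large.

\begin{thm}\label{lie}
There is a permutation $j$ of a $\chi(n)$-element set satisfying \eqref{star} if and only if \eqref{cong} holds for every $d\mid n$ and every prime $p\mid d$.
\end{thm}

Let $\psi^r$ be the Adams operation $e^\gamma\mapsto e^{r\gamma}$. For a virtual character $f=\sum_\gamma f_\gamma e^\gamma$, let $F_r(f)$ be the coefficient of $\ch V_\lambda$ in $\ch V_\iota\cdot\psi^r(f)$. Weyl's character formula gives
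\begin{equation}\label{weyl}
F_r(f)=\sum_{w\in W}\sgn(w)f_{wy-x},\qquad x:=\frac{\iota+\rho}r,\quad y:=\frac{\lambda+\rho}r,
\end{equation}
where $f_\gamma=0$ for $\gamma\notin\Lambda$. Since $c^d$ has $d$ cycles of length $n/d$, we have $\chi(d)=F_{n/d}((\ch V_\mu)^d)$.

\begin{lem}\label{sign}
For each $r\geq1$ and $\gamma\in\Lambda$, there is a sign $\epsilon$ such that $\epsilon F_r(\ch U)\geq0$ for every finite-dimensional module $U$ with weights in $\gamma+Q$.
\end{lem}

\begin{proof}
Let $f=\ch U$. Only those $w$ with $wy\in x+\gamma+Q$ contribute to \eqref{weyl}. If there are none, then $F_r(f)=0$. Otherwise, since $W$ acts trivially on $\Lambda/Q$, equation \eqref{integral} shows that they form a coset $W_xw_1$. As $y$ lies on no reflecting hyperplane, we may choose $w_1$ so that $w_1y$ is regular dominant. This choice does not depend on $U$, and
\[
F_r(f)=\sgn(w_1)\,b(w_1y),\qquad\text{where }b(z):=\sum_{w\in W_x}\sgn(w)f_{wz-x}.
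\]

The function $b$ on $x+\Lambda$ is finitely supported and antisymmetric under $W_x$. The weight $x$ is regular dominant and $f$ is $W$-invariant, so two applications of Theorem~\ref{jantzen} give
\[
\ch(U\otimes L(x))=\sum_{z\in x+\Lambda}b(z)\ch\Delta(z)=\sum_{\substack{z\in x+\Lambda\\ z\text{ regular dominant}}}b(z)\ch L(z).
\]
The module $U\otimes L(x)$ has finite length, and the characters of simple highest weight modules are linearly independent. Thus $b(w_1y)$ is a composition multiplicity, and we may take $\epsilon=\sgn(w_1)$.
\end{proof}

\begin{prop}\label{descent}
For each $d\mid n$, there are a sign $\epsilon$ and a (possibly zero) character $\theta$ of $\mathfrak S_d$ such that $\chi(d/t)=\epsilon\theta_t$ for all $t\mid d$.
\end{prop}

\begin{proof}
Let $r=n/d$. For $\kappa\vdash d$, let $\mathbb S_\kappa$ be the Schur functor and $\theta^\kappa$ the irreducible character of $\mathfrak S_d$. Every $\mathbb S_\kappa V_\mu$ has its weights in $d\mu+Q$. By Lemma~\ref{sign}, there is a sign $\epsilon$ for which
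\[
\theta:=\sum_{\kappa\vdash d}\epsilon F_r(\ch\mathbb S_\kappa V_\mu)\,\theta^\kappa
\]
is a character. Frobenius's formula says that $\sum_\kappa\theta^\kappa_t\ch\mathbb S_\kappa V_\mu=\psi^t(\ch V_\mu)^{d/t}$. Since $\psi^r\psi^t=\psi^{rt}$, we obtain $\epsilon\theta_t=F_{rt}((\ch V_\mu)^{d/t})=\chi(d/t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
By Proposition~\ref{descent} and Corollary~\ref{absolute},
\[
\sum_{t\mid d}\mob(t)|\chi(d/t)|\geq0\qquad\text{for all }d\mid n.
\]
By Lemma~\ref{gauss}, the permutation $j$ therefore exists if and only if all the congruences $|\chi(d)|\equiv|\chi(d/p)|\pmod{p^e}$ hold.

Each weight space of $V_\mu^{\otimes n}$ has a basis of pure tensors that $c$ permutes. By \eqref{weyl}, $\chi(d)$ is the alternating sum of the traces of $c^d$ on the spaces of weights $w(\lambda+\rho)-(\iota+\rho)$. Applying Lemma~\ref{gauss} to each of these spaces gives $\chi(d)\equiv\chi(d/p)\pmod{p^e}$.

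If $\chi(d)\chi(d/p)\geq0$, the same congruence follows for the absolute values. If $\chi(d)\chi(d/p)<0$, then
\[
|\chi(d)|-|\chi(d/p)|=\pm\big(\chi(d)+\chi(d/p)\big)\equiv\pm2\chi(d)\pmod{p^e},
\]
so the congruence for the absolute values is equivalent to \eqref{cong}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corshapes}]
By Theorem~\ref{sxp}, $\chi(d)=\epsilon_{n/d}(\lambda)|\chi(d)|$. If $n$ divides the row lengths of $\lambda$, we may remove horizontal ribbons only, so every sign is $+1$ and \eqref{cong} is vacuous. The number of orbits of size $d$ is then $\frac1d\sum_{t\mid d}\mob(t)\chi(d/t)$, which is the stated coefficient. If $n$ divides the column lengths, we may remove vertical ribbons only, so $\epsilon_{n/d}(\lambda)=(-1)^{(n-d)|\mu|}$. This sign differs for $d$ and $d/p$ only when $p^e=2$, and then \eqref{cong} holds.

Let $n$ be an odd prime. If $\epsilon_n(\lambda)\neq-1$, then \eqref{cong} is vacuous. If $\epsilon_n(\lambda)=-1$, take $\mu$ to be the part-by-part sum $\lambda^{(0)}+\cdots+\lambda^{(n-1)}$. Theorem~\ref{sxp} gives $\chi(1)=-1$, so $\chi(n)\equiv-1\pmod n$, and \eqref{cong} fails.
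\end{proof}

\subsection{Proof of Theorem~\ref{mainpl}}
The obstruction is a parity constraint familiar from the theory of transformation groups \cite{Bredon}. We include a proof.

\begin{lem}\label{parity}
Let $j$ be a piecewise-linear homeomorphism of a convex polytope $P$ of dimension $D$, with $j^n$ the identity. If the fixed set of $j^2$ is nonempty of dimension $D'$, then $D-D'$ is even.
\end{lem}

\begin{proof}
The map $x\mapsto(x,jx,\ldots,j^{n-1}x)$ identifies $P$ with a polyhedron on which $j$ acts linearly. Subdivide this polyhedron by an invariant hyperplane arrangement, and then barycentrically. In the resulting triangulation, $g:=j^2$ is simplicial, and it fixes pointwise every simplex that it preserves.

Assume $D'<D$. Let $\sigma$ be a fixed simplex of dimension $D'$. Its link $K$ is a ball or a sphere of dimension $D-D'-1$. By the maximality of $D'$, no simplex of $K$ is preserved by $g$, so the Lefschetz number of $g$ on $K$ is zero. Hence $K$ is a sphere, and $g$ acts on it with degree $(-1)^{D-D'}$. But $g$ is a square, so it preserves the orientation of $P$, and thus that of the join $\sigma*K$. Since $g$ fixes $\sigma$ pointwise, its degree on $K$ is $1$.
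\end{proof}

Put $a:=\mu_i-\mu_{i+1}$ and $b:=\lambda_i-\lambda_{i+1}=na-2t$, so that $0<b<na$. For $n=rd$, we claim that
\begin{equation}\label{rankone}
\langle p_r^d\circ s_{q\mu},s_{q\lambda}\rangle=[z^{qt}]\,(1-z)(1+z^r+z^{2r}+\cdots+z^{qar})^d.
\end{equation}
Indeed, the left side is the coefficient of $x^{q\lambda}$ in
\[
s_{q\mu}(x_1^r,\ldots,x_N^r)^d\prod_{l<l'}(1-x_{l'}/x_l).
\]
After division by $x^{nq\mu}$, this is a polynomial in the ratios $z_l=x_{l+1}/x_l$, and we want its coefficient of $z_i^{qt}$. Setting $z_i=z$ and all other $z_l$ equal to zero gives \eqref{rankone}.

Suppose that $(P,j)$ is a polytopal model. The fixed set of each power of $j$ is a finite union of rational polytopes. Its dimension is the order of growth of its number of points in $\frac1q\mathbb Z^E$, as $q$ runs over sufficiently divisible integers.

First take $r=1$ and $q$ even. Then \eqref{rankone} is the multiplicity of the $\mathfrak{sl}_2$-module of highest weight $qb$ in the $n^{\text{th}}$ tensor power of the module of highest weight $qa$. By the Clebsch--Gordan rule, it counts the sequences $a=b_1,b_2,\ldots,b_n=b$ in $\frac2q\mathbb Z$ with
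\[
|b_{l+1}-b_l|\leq a\leq b_l+b_{l+1}\qquad(1\leq l<n).
\]
These inequalities have a strict real solution: an arithmetic progression if $b\geq a$, and $(a,\ldots,a,b)$ if $b<a$. The count therefore has order $q^{n-2}$, and $D=n-2$.

Now let $q$ be a multiple of $n$. If $n$ is odd, then $j^2$ and $j$ have the same fixed set. For $d=1$, the value of \eqref{rankone} is $1$, so $D'=0$. If $n$ is even, take $d=2$, so that $r=n/2\geq2$. The value of \eqref{rankone} is $2qt/n+1$, so $D'=1$. In both cases $D-D'$ is odd, contradicting Lemma~\ref{parity}. \qed

\subsection{Proof of Theorem~\ref{mainsigned}}
Suppose that an odd prime $p$ divides $n$, and let $J$ be a signed model. Then $J^{n/p}$ is a signed permutation matrix whose $p^{\text{th}}$ power is $1$. Its nonzero diagonal entries all equal $1$, so $\chi(n/p)\geq0$. But $\chi(n/p)=-1$ for $\lambda=(n-1,1)$ and $\mu=(1)$.

For $n=2^h$, we iterate Theorem~\ref{evac} along a binary tree. Fix $m\geq|\lambda|$. Let $\mathcal T_0(\kappa)$ be empty for $\kappa\neq\mu$, and let $\mathcal T_0(\mu)$ consist of one element, which is fixed by $j$ and has sign $\sigma=1$. For $h\geq1$, let $\mathcal T_h(\kappa)$ be the disjoint union, over all $\alpha$ and $\beta$, of the sets
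\[
\EY(\kappa,\overline\alpha\beta)\times\mathcal T_{h-1}(\alpha)\times\mathcal T_{h-1}(\beta),
\]
and define
\begin{equation}\label{tree}
j(T,A,B):=(\xi(T),j(B),A),\qquad\sigma(T,A,B):=(-1)^{v(\kappa)}\sigma(B).
\end{equation}

We claim that there is an $n$-cycle $c_h$ such that each space $\Hom(V_\kappa,V_\mu^{\otimes n})$ has a basis $\{e_C: C\in\mathcal T_h(\kappa)\}$ with $c_he_C=\sigma(C)e_{j(C)}$. Since $c_h$ is conjugate to $c$, its matrix for $\kappa=\lambda$ is then a signed model.

First, the spaces $\Hom(V_\kappa,V_\alpha\otimes V_\beta)$ have bases $\{\phi_T: T\in\EY(\kappa,\overline\alpha\beta)\}$ such that exchanging the tensor factors sends $\phi_T$ to $(-1)^{v(\kappa)}\phi_{\xi(T)}$. If $\alpha\neq\beta$, choose a basis for one order of the factors, and use this rule to define the basis for the other. If $\alpha=\beta$, the exchange has trace $\langle p_2\circ s_\alpha,s_\kappa\rangle$. A linear involution is determined up to conjugacy by its trace, so the basis exists by Theorem~\ref{evac}.

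The claim is trivial for $h=0$. For $h\geq1$, define $c_h(w\otimes w'):=c_{h-1}w'\otimes w$ for $w,w'\in V_\mu^{\otimes n/2}$. This is an $n$-cycle, because it exchanges the two halves and its square is $c_{h-1}\otimes c_{h-1}$. The maps $e_{(T,A,B)}:=(e_A\otimes e_B)\circ\phi_T$ form a basis of $\Hom(V_\kappa,V_\mu^{\otimes n})$, and
\[
c_he_{(T,A,B)}=(-1)^{v(\kappa)}(c_{h-1}e_B\otimes e_A)\circ\phi_{\xi(T)}=\sigma(T,A,B)\,e_{j(T,A,B)}.
\]
This proves the claim by induction. \qed

\begin{rem}
For $n=2^h$, it follows that the multiplicity of $V_\lambda$ in the $\eta$-eigenspace of $c$ on $V_\mu^{\otimes n}$ is the number of $j$-orbits $O\subseteq\mathcal T_h(\lambda)$ with $\eta^{|O|}=\prod_{C\in O}\sigma(C)$. For $h=1$, this is Rush's form of the Carr\'e--Leclerc rule \cite{CL}.
\end{rem}

\end{document}
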